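\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vk}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Elastic energy and spanning area]{The minimizers of the elastic energy among space curves spanning a given area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler's elastica; isoperimetric inequality; Plateau problem; cut locus; calibration.}
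\subjclass[2020]{49Q10, 53A04, 53A10}

\begin{abstract}
We minimize the elastic energy among closed curves in $\R^n$ for which the least area of a spanning disc is prescribed.
We prove that the round circle is the only minimizer, in every dimension and for every exponent $p>1$ of the curvature.
This sharp isoperimetric inequality was previously known for simple planar curves.
The proof is a calibration argument on the cut locus of a nonpositively curved disc.
It also gives the sharp lower bound for the inradius of a nonconvex domain, which is attained by doubling a pinned elastica, and it determines the global minimizer for a soap film bounded by an elastic loop of free length.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

For $1<p<\infty$ and a curve $\gamma$ in $\R^n$, $n\ge2$, with curvature $\vk$ and arc length $s$, put
\[
\W_p(\gamma):=\int_\gamma|\vk|^p\,ds .
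\]
The functional $\W_2$ is the \textit{elastic energy} of Bernoulli and Euler.
It can be made arbitrarily small by dilation, so a minimization problem needs a constraint on the size of the curve.
The classical constraint is the length $\LL(\gamma)$.
Then the circle is the minimizer among closed curves, and Yoshizawa \cite{Yos} found all critical points and the minimizer among planar curves pinned at their endpoints.

In this paper the constraint is the area spanned by the curve.
Let $\B$ be the closed unit disc, let
\[
\CC_p:=\big\{\gamma\in W^{2,p}(\pd\B;\R^n)\ \big|\ \gamma'\neq0\big\},
\]
and define for $\gamma\in\CC_p$
\[
\A(\gamma):=\inf\big\{\Area(U)\ \big|\ U:\B\to\R^n\text{ is Lipschitz},\ U|_{\pd\B}=\gamma\big\}.
\]
Curves in $\CC_p$ may be knotted and may intersect themselves.
If $\gamma$ is simple and planar, then $\A(\gamma)$ is the enclosed area.
Among such curves the circle minimizes $\W_2$ for given area, by a theorem of Bucur--Henrot \cite{BH} and Ferone--Kawohl--Nitsch \cite{FKN1}.
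As far as we know, the following problems have remained open:
\begin{itemize}
\item[(A)] \textit{What is the infimum of $\W_p$ among all curves in $\CC_p$ with given $\A$?}
\item[(B)] \textit{Which curves attain it?}
\item[(C)] \textit{How large a disc must a nonconvex planar curve of given energy enclose?}
\end{itemize}
Our main result answers (A) and (B).

\begin{theorem}\label{thm:1.1}
Let $n\ge2$ and $1<p<\infty$. Every $\gamma\in\CC_p$ satisfies
\begin{equation}\label{eq:main}
\W_p(\gamma)^2\,\A(\gamma)^{p-1}\ge4\pi^{p+1}.
\end{equation}
Equality holds if and only if $\gamma$ is a round circle, traversed once.
\end{theorem}

Thus $\W_2^2\A\ge4\pi^3$ for all closed curves in space.
For smooth curves the limit $p\downarrow1$ is Fenchel's inequality.
The limit $p\to\infty$ says that a closed curve with $|\vk|\le1$ spans no disc of area less than $\pi$.
The restriction to discs in the definition of $\A$ is necessary (Remark~\ref{rem:genus}).

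The inequality comes from an intrinsic statement, which also answers (C).
We write $\vk_+:=\max\{\vk,0\}$ and
\[
I_p:=\int_0^{\pi/2}(\cos\theta)^{1-1/p}\,d\theta .
\]
The \textit{inradius} of a surface with boundary is the maximum of the distance to the boundary.

\begin{theorem}\label{thm:1.2}
Let $1<p<\infty$ and let $D$ be a smooth compact Riemannian disc with Gauss curvature $K\le0$, area $|D|$ and inradius $r$.
Let $\vk$ be the geodesic curvature of $\pd D$. Then
\begin{equation}\label{eq:intr}
\Big(\int_{\pd D}\vk_+^p\,ds\Big)^2|D|^{p-1}\ge4\pi^{p+1},
\qquad
r^{p-1}\int_{\pd D}\vk_+^p\,ds\ge4I_p^{\,p}.
\end{equation}
The same holds for every planar domain bounded by a simple curve in $\CC_p$.
Both constants are optimal.
\end{theorem}

For $p=2$, equality in the second inequality is attained by the union of the two pinned minimizers of \cite{Yos} whose ends are perpendicular to the chord.
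Their ratio of chord to length is the number $R_*=0.4569\ldots$ of \cite{Yos}, and the sharp constant is $4I_2^2=4\pi R_*$ (Remark~\ref{rem:pinned}).

Theorem~\ref{thm:1.1} applies to the \textit{Euler--Plateau problem}, which models a soap film of surface tension $\sigma$ bounded by an elastic loop.

\begin{theorem}\label{thm:1.3}
Let $n\ge2$ and $\sigma>0$.
\begin{itemize}
\item[(i)] For every $\lambda\ge0$, the global minimizer of $\W_2+\sigma\A+\lambda\LL$ in $\CC_2$ is a round circle.
\item[(ii)] If $\sigma L^3\le8\pi^3$, the global minimizer of $\W_2+\sigma\A$ among curves in $\CC_2$ of length $L$ is a round circle.
\end{itemize}
In both cases the minimizer is unique up to isometries and reparameterization.
\end{theorem}

For the problem with fixed length and various boundary conditions we refer to \cite{LS,Miu,MW,Yos}.
For convex planar curves and $p=2$, inequality \eqref{eq:main} follows from Gage's inequality \cite{Gag}.
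Convexity was removed in \cite{BH,FKN1}, and simple planar curves with general $p$ were treated in \cite{FKN2}.
The inradius problem was solved for convex planar domains and $p=2$ by Henrot and Mounjid \cite{HM}, who found the extremal curve just described.
Its limit $p\to\infty$ is the theorem of Pestov and Ionin \cite{PI}.
For minimal surfaces with elastic boundary see \cite{BY,CF,GM,PP}.
In particular, for fixed length the flat disc loses its stability at $\sigma L^3=48\pi^3$ \cite{CF,GM}.
Theorem~\ref{thm:1.3}~(ii) does not reach this value, and we leave global minimality in the remaining range open.

The proofs in \cite{BH,FKN1} produce a minimizer, allowing self-contact, and analyze the ordinary differential equation for its curvature.
In space this route meets two difficulties.
The force exerted by the film depends nonlocally on the curve, so there is no such equation.
Moreover, the film can twist through a thin neck at which two strands cross, and this gives competitors that do not exist among simple planar curves.

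Our proof uses no Euler--Lagrange equation for the curve.
A least area disc has $K\le0$, and we work intrinsically on it, as Beckenbach and Rad\'o \cite{BR} did for the classical isoperimetric inequality.
The cut locus of the boundary is a tree; its use in this kind of problem goes back to Fiala \cite{Fia} and to \cite{PI}.
A point of the tree and two of its nearest boundary points cut off a cap.
The new ingredient is an explicit function of the radius and the opening angle of the cap, which bounds the cost of the cap from below.
It satisfies a Hamilton--Jacobi inequality along the edges of the tree and is subadditive at the vertices.

Section~\ref{section:2} describes the cut locus and the caps.
In Section~\ref{section:3} we construct the calibrations and prove the three theorems.
The approximation arguments are collected in Appendix~\ref{section:A}.

\section{Preliminaries}\label{section:2}

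Throughout this section $\R^2$ carries a complete real analytic metric with $K\le0$.
By the Cartan--Hadamard theorem, the squared distance is real analytic.
Let $\Omega$ be the domain bounded by a real analytic simple closed curve $\gamma:\R/L\Z\to\R^2$, parameterized counterclockwise by arc length.
Let $N$ be the inner unit normal, and let $\vk$ be the geodesic curvature with respect to $N$.

\subsection{Cut points}\label{subsect:2.1}

Put $d:=\dist(\cdot,\pd\Omega)$.
A \textit{foot} of $x\in\Omega$ is a parameter $s$ with $\dist(x,\gamma(s))=d(x)$.
Set
\[
X(s,t):=\exp_{\gamma(s)}(tN(s)),\qquad
\rho(s):=\max\{t\ge0\mid d(X(s,t))=t\}.
\]
The point $x(s):=X(s,\rho(s))$ is the \textit{cut point} of $s$, and $X(s,[0,\rho(s)])$ is the \textit{segment} of $s$.
We have $\pd_sX=jE$, where $E(s,\cdot)$ is the parallel transport of $\gamma'(s)$ and
\[
\pd_t^2j=-Kj,\qquad j(s,0)=1,\qquad\pd_tj(s,0)=-\vk(s).
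\]
We use the following standard properties of the cut locus (see \cite[Chapter 4]{SST}).
\begin{itemize}
\item[(F1)] The function $\rho$ is positive and continuous. On $\{0\le t<\rho(s)\}$ the map $X$ is injective and $j>0$.
\item[(F2)] A point with two different feet is the cut point of each of its feet.
If $s$ is the only foot of $x(s)$, then $j(s,\rho(s))=0$.
\end{itemize}
At $t=\rho(s)$ we define
\[
\nu(s):=\pd_tX,\qquad e(s):=E,\qquad\alpha(s):=j,\qquad\beta(s):=-\pd_tj .
\]
Thus $(e,\nu)$ is a positively oriented orthonormal frame at $x(s)$.

\begin{lemma}\label{lem:2.1}
For every $s$ and $0\le t\le\rho(s)$,
\begin{equation}\label{eq:2.1}
j(s,t)\ge(1-\vk(s)t)_+,\qquad\alpha\ge(1-\vk\rho)_+,\qquad\beta\le\vk .
\end{equation}
Wherever $\rho$ is differentiable,
\begin{equation}\label{eq:2.2}
x'=\alpha e+\rho'\nu,\qquad\frac{D\nu}{ds}=-\beta e .
\end{equation}
In other words, $\nu$ turns counterclockwise with angular speed $\beta$ relative to a parallel frame along $x$.
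\end{lemma}

\begin{proof}
Since $j\ge0$ and $K\le0$, the function $j(s,\cdot)$ is convex on $[0,\rho(s)]$. This gives \eqref{eq:2.1}.
The formulas \eqref{eq:2.2} follow from the chain rule, from $D_t\pd_tX=0$, and from $D_s\pd_tX=D_t\pd_sX=(\pd_tj)E$.
\end{proof}

If a point has infinitely many feet, then by analyticity its distance to $\gamma(s)$ is constant, and $\Omega$ is a geodesic ball.
In the rest of this section we assume that $\Omega$ is not a geodesic ball.
Write $s\sim s'$ if $x(s)=x(s')$.
By (F2), the equivalence class of $s$ is the finite set of feet of $x(s)$.

\begin{lemma}\label{lem:2.2}
There is a finite set $Z\subset\R/L\Z$, which is a union of equivalence classes, such that the following holds outside $Z$.
The maps $x$ and $\rho$ are analytic, $x'\ne0$, and the class of $s$ contains exactly one further point $s^*$, which depends analytically on $s$.
\end{lemma}

\begin{proof}
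The maps $\rho$, $x$ and the relation $\sim$ are defined by first order formulas in analytic functions restricted to compact sets.
Hence they are globally subanalytic.
We apply the analytic cell decomposition theorem for such sets \cite[Section 4]{DM}.
It divides $\R/L\Z$ into finitely many points and open intervals, such that on each interval $x$ and $\rho$ are analytic and the class of $s$ is given by pairwise different analytic functions $s_0(s)=s,s_1(s),\dots,s_m(s)$.
Since the classes are finite, $x$ is not constant on any interval.
So the subanalytic set $\{x'=0\}$ is finite, and after subdividing we may assume that $x'\ne0$.

Fix one of the intervals.
The segments are orthogonal to $\gamma$, so differentiating $\rho(s)=\dist(x(s),\gamma(s_i(s)))$ gives
\[
\langle x'(s),\nu(s_i(s))\rangle=\rho'(s),\qquad i=0,\dots,m .
\]
The unit vectors $\nu(s_i(s))$ are different, and a line meets a circle in at most two points. Therefore $m\le1$.

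Suppose that $m=0$.
Then $\alpha=0$ on the interval by (F2), so $|x'|=|\rho'|\neq0$ by \eqref{eq:2.2}.
If $a,b$ lie in the interval and $\rho(a)<\rho(b)$, it follows that $\dist(x(a),x(b))\le\rho(b)-\rho(a)$.
Hence $\dist(\gamma(a),x(b))\le\rho(b)$, and $a$ is a second foot of $x(b)$. This contradicts $m=0$.

Thus $m=1$, and we take for $Z$ the union of the classes of the division points.
\end{proof}

\subsection{Chords and caps}\label{subsect:2.2}

We now regard $s$ as a real number and $Z$ as a periodic subset of $\R$.
A \textit{chord} is a pair $(a,b)$ with $a<b<a+L$ and $a\sim b$.
By (F2), two different segments are either disjoint or meet only at their common cut point.
Hence the segments of $a$ and $b$ divide $\overline\Omega$ into two discs.
The one adjacent to $\gamma([a,b])$ is the \textit{cap} of the chord.
We denote its interior angle at $x(a)$ by
\[
2\vp(a,b)\in(0,2\pi).
\]
This is the counterclockwise angle from $\nu(a)$ to $\nu(b)$, so it depends continuously on the chord.

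\begin{lemma}\label{lem:2.3}
Let $(a,b)$ be a chord and let $a<s<b$.
\begin{itemize}
\item[(i)] If $s\sim a$, then $\vp(a,b)=\vp(a,s)+\vp(s,b)$. Otherwise, the class of $s$ lies between $a$ and $b$ modulo $L$.
\item[(ii)] $2\vp(a,b)\le\int_a^b\vk\,ds$.
\end{itemize}
\end{lemma}

\begin{proof}
If $s\sim a$, the segment of $s$ divides the cap into two caps.
Otherwise the segments ending at $x(s)$ form a connected set that avoids the segments of $a$ and $b$, so they lie in the cap. This proves (i).
The cap has interior angles $\pi/2$, $\pi/2$ and $2\vp$.
The Gauss--Bonnet formula gives $2\vp=\int_a^b\vk\,ds+\int_{\rm cap}K$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:2.4}
For $s\notin Z$ choose the representative $s^*\in(s-L,s)$, and put $\vp:=\vp(s^*,s)$ and $\omega:=-ds^*/ds$. Then $\omega>0$ and
\begin{equation}\label{eq:2.3}
\rho'(s)=\alpha(s)\cot\vp=\omega\,\alpha(s^*)\cot\vp,\qquad
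2\frac{d\vp}{ds}=\beta(s)+\omega\,\beta(s^*).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $x(s)=x(s^*)$ and $\rho(s)=\rho(s^*)$ and using \eqref{eq:2.2}, we get
\[
x'(s)=\alpha(s)e(s)+\rho'(s)\nu(s)=-\omega\,\alpha(s^*)e(s^*)+\rho'(s)\nu(s^*).
\]
Let $\tau$ be the unit vector whose rotations by $\vp$ and $-\vp$ are $\nu(s)$ and $\nu(s^*)$.
The vector $x'(s)$ has the same component along these two vectors, and $\sin\vp>0$.
Hence $x'(s)=v\tau$ for some $v\ne0$.
Taking components, we obtain
\[
\rho'(s)=v\cos\vp,\qquad\alpha(s)=v\sin\vp=\omega\,\alpha(s^*).
\]
Since $\alpha\ge0$, this gives $v>0$, $\omega>0$ and the first formula.
The second formula follows from the last assertion of Lemma~\ref{lem:2.1}.
\end{proof}

\section{Calibrations}\label{section:3}

In subsection~\ref{subsect:3.1} we reduce lower bounds on discs to an inequality for a function of two variables.
We solve this inequality for the area in subsection~\ref{subsect:3.2} and for the inradius in subsection~\ref{subsect:3.3}, which proves Theorem~\ref{thm:1.2}.
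Theorems~\ref{thm:1.1} and \ref{thm:1.3} are proved in subsection~\ref{subsect:3.4}.

\subsection{Comparison along the cut locus}\label{subsect:3.1}

\begin{definition}\label{def:cal}
Let $f:\R\to[0,\infty)$ be continuous and let $\sigma\ge0$.
A function $S=S(\rho,\vp)$ in $C^1((0,\infty)\times[0,\pi/2])$ is a \textit{calibration} for $(f,\sigma)$ if
\begin{itemize}
\item[(S1)] $S(\rho,0)=0$, $S_\vp\ge0$, $S_\rho\le0$, and $S$ is concave in $\vp$;
\item[(S2)] for all $\rho>0$, $0<\vp<\pi/2$ and $\vk\ge0$,
\[
\vk S_\vp+(1-\vk\rho)S_\rho\cot\vp\le f(\vk)+\sigma\int_0^\rho(1-\vk t)_+\,dt .
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:3.2}
Let $S$ be a calibration for $(f,\sigma)$, and let $D$ be a smooth compact Riemannian disc with $K\le0$ and inradius $r$. Then
\[
\int_{\pd D}f(\vk)\,ds+\sigma|D|\ge4S(r,\pi/2).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:A.1} we may assume that $D=\overline\Omega$ with $\Omega$ as in Section~\ref{section:2}.
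Put $M:=S(r,\pi/2)$ and
\[
c(s):=f(\vk(s))+\sigma\int_0^{\rho(s)}j(s,t)\,dt,\qquad C(a,b):=\int_a^bc(s)\,ds .
\]
By (F1) we have $\int_0^L\int_0^{\rho(s)}j\,dt\,ds\le|\Omega|$. So it suffices to prove that $C(0,L)\ge4M$.

\smallskip
\noindent\textbf{Step 1}. {\sl A pointwise inequality.}
For all $s$ and all $\vp\in(0,\pi/2)$,
\begin{equation}\label{eq:3.1}
\beta(s)\,S_\vp(\rho(s),\vp)+\alpha(s)\,S_\rho(\rho(s),\vp)\cot\vp\le c(s).
\end{equation}
Indeed, if $\vk(s)<0$, then $\beta(s)<0$ by \eqref{eq:2.1}, and the left hand side is nonpositive.
If $\vk(s)\ge0$, then \eqref{eq:3.1} follows from \eqref{eq:2.1}, the signs in (S1), and (S2).

If $\Omega$ is a geodesic ball, then $x$ is constant, $\rho=r$, $\alpha=0$ and $\int_0^L\beta\,ds=2\pi$.
Averaging \eqref{eq:3.1} over $\vp$ gives $c\ge2M\beta/\pi$, and hence $C(0,L)\ge4M$.
From now on $\Omega$ is not a geodesic ball.

\smallskip
\noindent\textbf{Step 2}. {\sl Monotonicity along the edges.}
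For $0<\rho\le r$ and $0\le\vp\le\pi$, set
\[
\widetilde S(\rho,\vp):=\min\big\{S(\rho,\min\{\vp,\pi/2\}),\,M\big\}.
\]
This function is locally Lipschitz.
It equals $M$ for $\vp\ge\pi/2$, because $S_\rho\le0$.
It is concave in $\vp$ and vanishes at $\vp=0$, so it is subadditive in $\vp$.
For a chord $(a,b)$ define
\[
\Delta(a,b):=C(a,b)-2\widetilde S(\rho(a),\vp(a,b)).
\]

We claim that $s\mapsto\Delta(s^*,s)$ is nondecreasing on each interval of $\R\setminus Z$.
In the notation of Lemma~\ref{lem:2.4}, the derivative of $C(s^*,s)$ is $c(s)+\omega c(s^*)\ge0$.
The locally Lipschitz function $s\mapsto\widetilde S(\rho(s),\vp(s^*,s))$ has derivative zero almost everywhere on the set where it equals $M$.
On the open set where it is less than $M$, we have $\vp<\pi/2$ and $\widetilde S=S$.
There \eqref{eq:2.3} and \eqref{eq:3.1} give
\begin{align*}
2\frac{d}{ds}S(\rho,\vp)
&=\big(\beta(s)S_\vp+\alpha(s)S_\rho\cot\vp\big)
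+\omega\big(\beta(s^*)S_\vp+\alpha(s^*)S_\rho\cot\vp\big)\\
&\le c(s)+\omega c(s^*).
\end{align*}
This proves the claim.

\smallskip
\noindent\textbf{Step 3}. {\sl Every chord satisfies $\Delta(a,b)\ge0$.}
We use induction on the number of points of $Z$ strictly between $a$ and $b$.

Suppose first that $s\sim a$ for some $a<s<b$.
The class of $s$ has at least three elements, so $s\in Z$.
Lemma~\ref{lem:2.3}~(i), subadditivity and the induction hypothesis yield
\[
\Delta(a,b)\ge\Delta(a,s)+\Delta(s,b)\ge0 .
\]

Suppose next that there is no such $s$.
Let $b_1$ be the largest point of $\{a\}\cup Z$ that is less than $b$.
For $b_1<s<b$, the point $s^*$ has a representative between $a$ and $b$, by Lemma~\ref{lem:2.3}~(i).
This representative is continuous and strictly decreasing in $s$, by Lemma~\ref{lem:2.4}.
Its limit as $s\uparrow b$ lies in $[a,b)$ and is equivalent to $b$, so it is $a$.
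Since $s^*\ne s$, it follows that $a<s^*<s$ for all $b_1<s<b$.
Let $a_1$ be the limit of $s^*$ as $s\downarrow b_1$.
Then $a<a_1\le b_1$, and hence $b_1\in Z$. By Step 2,
\[
\Delta(a,b)\ge\lim_{s\downarrow b_1}\Delta(s^*,s).
\]
If $a_1=b_1$, the limit is zero by Lemma~\ref{lem:2.3}~(ii).
If $a_1<b_1$, then $(a_1,b_1)$ is a chord with fewer points of $Z$ between its ends.
The limit is then $\Delta(a_1,b_1)$, which is nonnegative by the induction hypothesis.

\smallskip
\noindent\textbf{Step 4}. {\sl Conclusion.}
Choose $x_0\in\Omega$ with $d(x_0)=r$.
The directions from $x_0$ to its feet do not lie in an open half plane.
Otherwise $d$ would increase when $x_0$ is moved away from that half plane.
Hence the feet $a_1<\dots<a_m<a_{m+1}:=a_1+L$ satisfy $m\ge2$, and the angles $\vp_i:=\vp(a_i,a_{i+1})$ satisfy
\[
\vp_i\le\frac\pi2,\qquad\sum_{i=1}^m\vp_i=\pi .
\]
Concavity gives $\widetilde S(r,\vp_i)\ge2M\vp_i/\pi$. By Step 3,
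\[
C(0,L)=\sum_{i=1}^mC(a_i,a_{i+1})\ge2\sum_{i=1}^m\widetilde S(r,\vp_i)\ge4M. \qedhere
\]
\end{proof}

\subsection{A calibration for the area}\label{subsect:3.2}

We treat a class of integrands that contains small perturbations of $\vk_+^p$.
These perturbations will give the equality case.
Call $G\in C([0,\infty))\cap C^2((0,\infty))$ \textit{admissible} if
\[
G(0)=0,\qquad G'>0>G'',\qquad G'(1)=1,\qquad\lim_{w\to\infty}G'(w)=0,
\]
and
\begin{equation}\label{eq:3.2}
G(\rho)-\rho G'(\rho)+G(G'(\rho))\ge2G(1)-1\qquad\text{for}\quad0<\rho<1 .
\end{equation}
For admissible $G$ we set
\[
f_G(\vk):=\max_{w\ge0}\big(\vk G(w)-w\big).
\]
This function is finite, convex and nondecreasing, and it vanishes for $\vk\le0$.

\begin{lemma}\label{lem:3.3}
If $G$ is admissible, then every smooth compact disc with $K\le0$ satisfies
\[
\int_{\pd D}f_G(\vk)\,ds+|D|\ge(2G(1)-1)\pi .
\]
\end{lemma}

\begin{proof}
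The function $h(\rho):=G(\rho)-\rho^2/2$ increases on $[0,1]$ from $0$ to $c_0:=G(1)-1/2$, and $h'(1)=0$.
Put $k:=c_0-h$ on $(0,1]$ and $k:=0$ on $[1,\infty)$, and define
\begin{equation}\label{eq:3.3}
S(\rho,\vp):=c_0\vp+k(\rho)\sin\vp\cos\vp .
\end{equation}
Since $k\in C^1$, $0\le k\le c_0$ and $k'\le0$, condition (S1) holds.
Moreover, $4S(\rho,\pi/2)=(2G(1)-1)\pi$.
By Proposition~\ref{prop:3.2}, it remains to verify (S2) for $(f_G,1)$.

If $\rho\ge1$, the left hand side of (S2) is
\[
c_0\vk=\big(\vk G(1)-1\big)+\int_0^1(1-\vk t)\,dt\le f_G(\vk)+\int_0^\rho(1-\vk t)_+\,dt .
\]

If $\rho<1$, put $y:=\cos^2\vp$ and $w:=(1-y)\rho+yG'(\rho)$. Then
\[
S_\rho\cot\vp=\rho-w,\qquad S_\vp=c_0+(2y-1)k(\rho).
\]
We claim that
\begin{equation}\label{eq:3.4}
S_\vp\le G(w)-w\rho+\frac{\rho^2}{2}.
\end{equation}
For fixed $\rho$, the left hand side is affine in $y\in[0,1]$ and the right hand side is concave in $y$.
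At $y=0$ both sides equal $h(\rho)$.
At $y=1$ the inequality is exactly \eqref{eq:3.2}.
This proves \eqref{eq:3.4}. For $\vk\ge0$ we conclude that
\[
\vk S_\vp+(1-\vk\rho)(\rho-w)
\le\big(\vk G(w)-w\big)+\rho-\frac{\vk\rho^2}{2}
\le f_G(\vk)+\int_0^\rho(1-\vk t)_+\,dt. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:3.4}
Let $q:=p/(p-1)$ and $G_p(w):=qw^{1/q}$.
\begin{itemize}
\item[(i)] $G_p$ is admissible, $f_{G_p}(\vk)=\vk_+^p/(p-1)$, and $2G_p(1)-1=(p+1)/(p-1)$.
\item[(ii)] Let $\chi\ge0$ be smooth with compact support in $(0,\infty)\setminus\{1\}$.
For small $\eta>0$ the function $G:=G_p-\eta\chi$ is admissible and $f_G\le f_{G_p}$.
Moreover, $f_G(\vk)<f_{G_p}(\vk)$ whenever $\vk>0$ and $\chi(\vk^p)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_p'(w)=w^{-1/p}$.
For $\vk>0$, the maximum defining $f_{G_p}(\vk)$ is attained only at $w=\vk^p$, which gives the formula for $f_{G_p}$.
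With $\xi:=\rho^{1/(pq)}$, condition \eqref{eq:3.2} multiplied by $p-1$ reads
\[
\xi^p+\frac{p}{\xi}\ge p+1 .
\]
This holds strictly for $\xi\ne1$, by the inequality of arithmetic and geometric means. Thus (i) is proved.

Replacing $G_p$ by $G$ changes the left hand side of \eqref{eq:3.2} only if $\rho$ or $\rho^{-1/p}$ lies in the support of $\chi$.
These $\rho$ form a compact subset of $(0,1)$, on which \eqref{eq:3.2} is strict for $G_p$.
So \eqref{eq:3.2} persists for small $\eta$, and so do the other conditions.
The comparison of $f_G$ and $f_{G_p}$ follows from $0\le G\le G_p$ and the uniqueness of the maximum point $w=\vk^p$.
\end{proof}

\subsection{A calibration for the inradius}\label{subsect:3.3}

\begin{lemma}\label{lem:3.5}
Put $I(\vp):=\int_0^\vp(\cos\theta)^{1-1/p}\,d\theta$ and $b(\vp):=I(\vp)^p/(\sin\vp)^{p-1}$, with $b(0):=0$.
Then $S(\rho,\vp):=\rho^{1-p}b(\vp)$ is a calibration for $(\vk_+^p,0)$.
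\end{lemma}

\begin{proof}
Let $u:=I(\vp)(\cos\vp)^{1/p}/\sin\vp$. Then
\[
b\cot\vp=u^p,\qquad b'=pu^{p-1}-(p-1)u^p .
\]
The substitution $\sin\theta=t\sin\vp$ gives
\[
u=\int_0^1\Big(\frac{1-\sin^2\vp}{1-t^2\sin^2\vp}\Big)^{1/(2p)}dt .
\]
Hence $u$ decreases from $1$ to $0$ on $[0,\pi/2]$.
Since $pu^{p-1}-(p-1)u^p$ is increasing in $u\in[0,1]$, the derivative $b'$ also decreases from $1$ to $0$.
This proves (S1). The left hand side of (S2) equals
\[
p\,(u/\rho)^{p-1}\vk-(p-1)(u/\rho)^p,
\]
which is at most $\vk^p$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
The first inequality in \eqref{eq:intr} is scale invariant, so we may assume that $|D|=\pi$.
Lemmas~\ref{lem:3.3} and \ref{lem:3.4}~(i) then give $\int\vk_+^p\,ds\ge2\pi$, as required.
The second inequality follows from Proposition~\ref{prop:3.2} and Lemma~\ref{lem:3.5}, since $b(\pi/2)=I_p^{\,p}$.
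A simple planar curve in $\CC_p$ is a $W^{2,p}$ limit of smooth simple curves, and all quantities in \eqref{eq:intr} converge.

The round disc gives equality in the first inequality.
For the second, consider the convex curve whose curvature at tangential angle $\theta\in[0,2\pi]$ is
\begin{equation}\label{eq:3.5}
\vk=I_p\,|\cos\theta|^{1/p}.
\end{equation}
It has finite length because $p>1$, and it is closed because $\vk$ is $\pi$-periodic.
Its horizontal width is $\int_{-\pi/2}^{\pi/2}\vk^{-1}\cos\theta\,d\theta=2$, so $r\le1$.
Its energy is $\int_0^{2\pi}\vk^{p-1}\,d\theta=4I_p^{\,p}$.
Hence equality holds.
\end{proof}

\begin{remark}\label{rem:pinned}
Let $p=2$. The half $|\theta|\le\pi/2$ of the curve \eqref{eq:3.5} satisfies $2\pd_s^2\vk+\vk^3=0$.
Its curvature vanishes only at the two ends, where it is perpendicular to the chord.
It is therefore the pinned minimizer of \cite[Theorem 1.3]{Yos} with ratio $R_*$.
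Since $I_2\int_0^{\pi/2}(\cos\theta)^{-1/2}d\theta=\pi$, we have $R_*=I_2^2/\pi$.
So every simple planar curve $\gamma\in\CC_2$ encloses a disc of radius $4\pi R_*/\W_2(\gamma)$.
\end{remark}

\subsection{Characterization of minimizers}\label{subsect:3.4}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
Let $G$ be either $G_p$ or one of the functions in Lemma~\ref{lem:3.4}~(ii).
Then $G(1)=G_p(1)$. By Lemmas~\ref{lem:3.3} and \ref{lem:A.3},
\begin{equation}\label{eq:3.6}
\int_\gamma f_G(|\vk|)\,ds+\A(\gamma)\ge\frac{p+1}{p-1}\,\pi\qquad\text{for all}\quad\gamma\in\CC_p .
\end{equation}
Take $G=G_p$.
Applying \eqref{eq:3.6} to large dilations of $\gamma$ shows that $\A(\gamma)>0$.
We may thus rescale so that $\A(\gamma)=\pi$, and then \eqref{eq:3.6} reads $\W_p(\gamma)\ge2\pi$.
This is \eqref{eq:main}, and circles give equality.

Conversely, suppose that $\A(\gamma)=\pi$ and $\W_p(\gamma)=2\pi$.
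Then \eqref{eq:3.6} is an equality for $G_p$.
For $G=G_p-\eta\chi$ we have $f_G\le f_{G_p}$, so \eqref{eq:3.6} forces $f_G(|\vk|)=f_{G_p}(|\vk|)$ almost everywhere.
By Lemma~\ref{lem:3.4}~(ii), $\chi(|\vk|^p)=0$ almost everywhere.
Using countably many $\chi$, we conclude that
\[
|\vk|\in\{0,1\}\qquad\text{almost everywhere}.
\]
Therefore $\int_\gamma|\vk|^m\,ds=2\pi$ for every $m\ge1$.

Take $m=1$.
By Fenchel's theorem, a closed curve in $\R^n$ of total curvature $2\pi$ is a convex planar curve traversed once (see \cite{Sul} for nonsmooth curves).
Let $\Omega$ be the convex domain bounded by $\gamma$, and let $r$ be its inradius.
The orthogonal projection of any spanning disc covers $\Omega$, so $|\Omega|\le\pi$.
On the other hand, Theorem~\ref{thm:1.2} with exponent $m>1$ gives $2\pi r^{m-1}\ge4I_m^{\,m}\ge4$.
Letting $m\to\infty$, we get $r\ge1$.
Hence $\Omega$ is a unit disc.
\end{proof}

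\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
We first recall why $4\pi\A\le\LL^2$.
Parameterize $\gamma$ with constant speed, and let $c_k$ be its Fourier coefficients.
Since $\gamma\in C^{1,1/2}$, its harmonic extension $U$ is Lipschitz, and
\[
\Area(U)\le\frac12\int_\B|\nabla U|^2=\pi\sum_k|k|\,|c_k|^2\le\pi\sum_kk^2|c_k|^2=\frac{\LL(\gamma)^2}{4\pi}.
\]
Now write $\A(\gamma)=\pi a^2$.
Then $\LL(\gamma)\ge2\pi a$, and Theorem~\ref{thm:1.1} gives $\W_2(\gamma)\ge2\pi/a$ with equality only for the circle of radius $a$.

Assertion (i) follows because $2\pi/a+\sigma\pi a^2+2\pi\lambda a$ has a unique minimum point $a>0$.
In (ii) we have $a\le L/(2\pi)\le\sigma^{-1/3}$, and $2\pi/a+\sigma\pi a^2$ is strictly decreasing for $a\le\sigma^{-1/3}$.
So the minimum is attained only by the circle of radius $L/(2\pi)$.
\end{proof}

\begin{remark}\label{rem:genus}
Theorem~\ref{thm:1.1} fails if orientable surfaces of higher genus are allowed.
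Let $\gamma_1$ be a smooth loop that leaves the origin in a direction $v$ and returns in the direction $-v$, and let $\gamma_2:=-\gamma_1$.
The commutator $\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$ is a regular closed curve of class $C^{1,1}$.
It bounds a torus with one hole that is mapped into the image of the curve, and this surface has area zero.
\end{remark}

\appendix

\section{Approximation of discs and curves}\label{section:A}

Every smooth compact Riemannian disc is isometric to $(\B,e^{2u}|dz|^2)$ with $u\in C^\infty(\B)$.
The condition $K\le0$ means $\Delta u\ge0$, and the geodesic curvature of the boundary is
\begin{equation}\label{eq:A.1}
\vk=e^{-u}(1+\pd_{\mathbf n}u),
\end{equation}
where $\pd_{\mathbf n}$ is the Euclidean outer normal derivative.

\begin{lemma}\label{lem:A.1}
If $u\in C^\infty(\B)$ and $\Delta u\ge0$, then $u$ is a $C^2(\B)$ limit of real polynomials $u_i$ such that $e^{2u_i}|dz|^2$ is a complete metric on $\R^2$ with $K\le0$.
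The area, the inradius, the boundary length element and the boundary curvature of $(\B,e^{2u_i}|dz|^2)$ converge to those of $(\B,e^{2u}|dz|^2)$.
\end{lemma}

\begin{proof}
Approximating $u+\varepsilon|z|^2$, we find a polynomial $P$ that is $C^2(\B)$-close to $u$ and satisfies $\Delta P>0$ on $\B$.
Then $\Delta P>0$ on $\{|z|\le R\}$ for some $R>1$.
Fix $1<R_1<R$.
For large $m$, the polynomial $P+|z/R_1|^{2m}$ is subharmonic and bounded below on $\R^2$, and it tends to $P$ in $C^2(\B)$ as $m\to\infty$.
The lower bound gives completeness.
The last assertion follows from \eqref{eq:A.1} and the uniform convergence of the metrics.
\end{proof}

The quantity $\A$ is invariant under monotone Lipschitz reparameterizations, since these are homotopic within the image of the curve.
Gluing in a linear homotopy shows that
\begin{equation}\label{eq:A.2}
|\A(\gamma)-\A(\tilde\gamma)|\le\|\gamma-\tilde\gamma\|_\infty\big(\LL(\gamma)+\LL(\tilde\gamma)\big).
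\end{equation}
We use the Douglas--Rad\'o solution of Plateau's problem together with its analyticity at the boundary; see \cite[Chapter II]{Law} and \cite{HH,Lew}.

\begin{theorem}\label{thm:A.2}
Let $\gamma$ be a regular real analytic simple closed curve in $\R^n$.
There is a map $U$, harmonic and weakly conformal in a neighborhood of $\B$, which maps $\pd\B$ homeomorphically onto $\gamma$ and satisfies $\Area(U|_\B)=\A(\gamma)$.
\end{theorem}

The map $U$ may have branch points, and the next proof takes them into account.

\begin{lemma}\label{lem:A.3}
Let $f:\R\to[0,\infty)$ be continuous and nondecreasing, with $f(\vk)\le C\vk_+^p$.
Suppose that $\int_{\pd D}f(\vk)\,ds+|D|\ge\mu$ for all smooth compact discs $D$ with $K\le0$. Then
\[
\int_\gamma f(|\vk|)\,ds+\A(\gamma)\ge\mu\qquad\text{for all}\quad\gamma\in\CC_p .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. {\sl Reduction to analytic simple curves.}
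We may assume that $n\ge3$, because the inclusion $\R^2\subset\R^3$ does not change $\A$.
The left hand side is continuous on $\CC_p$, by \eqref{eq:A.2} and the growth condition on $f$.
So we may assume that $\gamma$ is a trigonometric polynomial in the angle $t$.
Consider $\gamma(t)+a\cos t+b\sin t$ with $a,b\in\R^n$.
For fixed $t\ne t'$ in $\R/2\pi\Z$, the pairs $(a,b)$ that produce a double point at $t,t'$ form an affine subspace of codimension $n\ge3$.
The union of this two-parameter family has measure zero.
So we may also assume that $\gamma$ is simple.

\smallskip
\noindent\textbf{Step 2}. {\sl Branch points on the boundary.}
Let $U$ be as in Theorem~\ref{thm:A.2}.
The induced metric is $|\Phi|^2|dz|^2$, where $\Phi:=\sqrt2\,\pd_zU$ is holomorphic near $\B$.
Write
\[
\Phi(z)=\Psi(z)\prod_{i=1}^m(z-z_i),
\]
where $m\ge0$, $|z_i|=1$, and $\Psi$ is holomorphic without zeros on $\pd\B$.
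For $R\ge1$ put
\[
\Phi_R(z):=\Psi(z)\prod_{i=1}^m(z-Rz_i).
\]
Let $\vk_R$ be the geodesic curvature of $\pd\B$ for the metric $|\Phi_R|^2|dz|^2$.
If $|z|=1$ and $z\ne z_i$, then $|z-Rz_i|\ge|z-z_i|$ and
\[
\pd_{\mathbf n}\log|z-Rz_i|=\frac12-\frac{R^2-1}{2|z-Rz_i|^2}\le\frac12=\pd_{\mathbf n}\log|z-z_i| .
\]
By \eqref{eq:A.1} it follows that $(\vk_R)_+\le(\vk_1)_+$ away from the points $z_i$.
There $\vk_1$ is a component of the curvature vector of $\gamma$.
Hence $f(\vk_R)\le f(|\vk|\circ U)$ almost everywhere on $\pd\B$.

\smallskip
\noindent\textbf{Step 3}. {\sl Conclusion.}
Fix $R>1$.
For $\delta>0$ the metric $(|\Phi_R|^2+\delta)|dz|^2$ is smooth on $\B$.
It has $K\le0$, because the logarithm of a sum of squared moduli of holomorphic functions is subharmonic.
We apply the hypothesis to this disc and let $\delta\to0$.
Since $\Phi_R$ has no zeros on $\pd\B$, the boundary curvatures converge uniformly to $\vk_R$.
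By Step 2,
\[
\mu\le\int_{\pd\B}f(|\vk|\circ U)\,|\Phi_R|\,|dz|+\int_\B|\Phi_R|^2 .
\]
As $R\downarrow1$, we have $\Phi_R\to\Phi$ uniformly on $\B$.
So the right hand side tends to $\int_\gamma f(|\vk|)\,ds+\A(\gamma)$.
\end{proof}

\end{document}
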